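\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Semi-saturation numbers of cliques with linear maximum degree: exact formulas and discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $K_r$-semi-saturated if joining any two nonadjacent vertices produces a new $K_r$. Let $ssat^{\Delta}(n,K_r)$ be the least size of such a graph with $n$ vertices and maximum degree at most $\Delta$. Pach and Sur\'anyi ($r=3$) and He, Lu, Qiu and Xu ($r\ge4$) proved that $ssat^{cn}(n,K_r)=A_{r-2}(c)n+o(n)$ at every continuity point $c$ of a piecewise linear function $A_{r-2}$.

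For every $r\ge3$ we reduce the error to $O(1)$, and we show that each jump of $A_{r-2}$ takes place within a bounded number of values of $\Delta$. Away from these values, the extremal graphs have bounded vertex covers and the error is piecewise periodic. At a discontinuity, we prove that $ssat^{cn}(n,K_r)/n$ converges along the residue classes of a suitable modulus. The full limit can fail to exist for every $r\ge3$. For $r\ge4$ we also find the exact value for all but boundedly many $\Delta$ between $\frac{r-2}{r-1}n$ and $\frac{r-1}{r}n$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$, $\Delta(G)$ and $\tau(G)$ for the number of edges, the maximum degree and the least size of a vertex cover of $G$. The neighbourhood and degree of a vertex $v$ are $N(v)$ and $d(v)$, and $N[v]=N(v)\cup\{v\}$. We abbreviate $Z\cup\{x\}$ to $Z+x$ and $Z\setminus\{x\}$ to $Z-x$.

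A graph is \emph{$K_r$-semi-saturated} if the common neighbourhood of any two nonadjacent vertices contains an $(r-2)$-clique. It is \emph{$K_r$-saturated} if it is also $K_r$-free. For real $\Delta$ put
\[
(s)sat^{\Delta}(n,K_r)=\min\{e(G): G\text{ is $K_r$-(semi-)saturated},\ |V(G)|=n,\ \Delta(G)\le\Delta\}.
\]
A graph attaining this minimum is \emph{extremal}.

Without a degree restriction both minima equal $(r-2)n-\binom{r-1}{2}$, by a theorem of Erd\H os, Hajnal and Moon \cite{EHM}. Degree restrictions go back to Hajnal \cite{Hajnal} and to Erd\H os, R\'enyi and S\'os \cite{ERS}, who obtained exact results for graphs of diameter two, that is, for $r=3$. Pach and Sur\'anyi \cite{PS} related the case $r=3$, $\Delta=cn$ to a linear program. We refer to F\"uredi \cite{Fur94} for this theory and for sharper results with $r=3$ in particular ranges. The method was carried over to saturated graphs by F\"uredi and Seress \cite{FS} and by Alon, Erd\H os, Holzman and Krivelevich \cite{AEHK}. Recently He, Lu, Qiu and Xu \cite{HLQX} treated semi-saturated graphs with $r\ge4$.

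A \emph{hypergraph} is a finite family of finite sets, in which repeated members are allowed. It is \emph{$k$-intersecting} if $|H\cap H'|\ge k$ for all members $H,H'$, including $H=H'$.

\begin{definition}
For $c>0$, a $c$-weighting of a hypergraph $\cH$ is a vector $(y_H)_{H\in\cH}$ of nonnegative reals with $\sum_H y_H=1$ and $\sum_{H\ni x}y_H\le c$ for every point $x$. Its cost is $\sum_H y_H|H|$. Let $A_k(c)$ be the infimum of the costs of all $c$-weightings of $k$-intersecting hypergraphs.
\end{definition}

The function $A_k$ is nonincreasing, piecewise linear and right continuous. Its discontinuities, which we call \emph{jumps}, are rational and can accumulate only at $0$ (see \cite{PS,HLQX} or Lemma~\ref{L:A}). The best general result so far is the following.

\begin{theorem}[\cite{PS} for $r=3$, \cite{HLQX} for $r\ge4$]\label{T:old}
If $0<c<1$ and $A_{r-2}$ is continuous at $c$, then $ssat^{cn}(n,K_r)=A_{r-2}(c)n+o(n)$.
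\end{theorem}

This leaves open the size of the error, and also what happens when $\Delta$ is within $o(n)$ of a jump. Our main theorem has bounded error in both the degree and the number of edges, and it assumes no continuity.

\begin{theorem}\label{T:main}
For $r\ge3$ and $0<\eps<1$ there is a constant $L$ such that, for all large $n$ and all $\eps n\le\Delta\le n$,
\[
nA_{r-2}\Bigl(\frac{\Delta+L}{n}\Bigr)-L\ \le\ ssat^{\Delta}(n,K_r)\ \le\ nA_{r-2}\Bigl(\frac{\Delta-L}{n}\Bigr)+L .
\]
Moreover, every $K_r$-semi-saturated graph $G$ of order $n$ with $\Delta(G)\le\Delta$ satisfies
\begin{equation}\label{eq:stab}
e(G)\ge nA_{r-2}\Bigl(\frac{\Delta+L}{n}\Bigr)+\tau(G)-L .
\end{equation}
\end{theorem}

Thus the whole transition at a jump $c$ takes place in the window $|\Delta-cn|\le L$. Outside these windows, \eqref{eq:stab} leads to an exact formula.

\begin{theorem}\label{T:exact}
Let $r\ge3$ and let $\eps\in(0,1)$ be rational. There are rationals $\eps=\gamma_0<\dots<\gamma_m=1$, positive integers $L,M$ and functions $\pi_j:(\mathbb Z/M\mathbb Z)^2\to\mathbb Q$ with the following property. If $n$ is large and $\Delta$ is an integer with $\gamma_{j-1}n+L\le\Delta\le\gamma_jn-L$, then
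\[
ssat^{\Delta}(n,K_r)=nA_{r-2}(\Delta/n)+\pi_j(n,\Delta),
\]
and every extremal graph has a vertex cover of size at most $L$.
\end{theorem}

The closest results of this kind concern $K_r$-saturated graphs with prescribed \emph{minimum} degree. There Day \cite{Day} obtained a bounded error term, and Calbet \cite{Calbet} showed that the extremal graphs are blow-ups of finitely many graphs.

The next theorem replaces Theorem~\ref{T:old} by a statement that covers every $c$.

\begin{theorem}\label{T:all}
Let $r\ge3$, $0<c\le1$ and $t\in\mathbb R$.
\begin{enumerate}
\item[(a)] If $c$ is not a jump of $A_{r-2}$, then $ssat^{cn+t}(n,K_r)=A_{r-2}(c)n+O(1)$. If $c$ is also rational, the error term is eventually periodic in $n$.
\item[(b)] If $c$ is rational, in particular if $c$ is a jump, there is $M=M(r,c)$ such that $ssat^{cn+t}(n,K_r)/n$ converges as $n\to\infty$ in any fixed residue class modulo $M$. The same is true of $sat^{cn+t}(n,K_r)/n$.
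\end{enumerate}
\end{theorem}

We turn to explicit values. For $r\ge4$, He, Lu, Qiu and Xu \cite{HLQX} found $ssat^\Delta(n,K_r)$ exactly when $\Delta\ge\frac{r-1}{r}n$. They found it up to $o(n)$ when $\Delta=cn$ with $\frac{r-2}{r-1}<c<\frac{r-1}{r}$ and $c\ne\frac{2r-3}{2r-1}$. We obtain the constant terms and the exact positions of the jumps. Define
\begin{align*}
f_1&=(2r-3)n-(r-2)\Delta-\tbinom{r+1}{2}+1,\\
f_2&=(3r-4)n-(2r-2)\Delta-\tbinom{r+1}{2}-1,
\end{align*}
and let $f=f_1$ if $(2r-1)\Delta\ge(2r-3)n-1$, and $f=f_2$ otherwise.

\begin{theorem}\label{T:explicit}
For $r\ge4$ there is $L$ such that, for all large $n$ and all integers $\Delta$ with $\frac{r-2}{r-1}n+L\le\Delta<\frac{r-1}{r}n$,
\[
f-L\le ssat^\Delta(n,K_r)\le f .
\]
If $\Delta$ also differs by at least $L$ from both $\frac{2r-3}{2r-1}n$ and $\frac{r-1}{r}n$, then $ssat^\Delta(n,K_r)=f$.
\end{theorem}

It follows that the residue classes in Theorem~\ref{T:all}(b) cannot be avoided.

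\begin{cor}\label{C:div}
Let $r\ge4$. The ratio $ssat^{cn}(n,K_r)/n$ has no limit at the following two values of $c$.
\begin{enumerate}
\item[(a)] For $c=\frac{r-1}{r}$ it tends to $r-1$ along the multiples of $r$, and to $r-\frac2r$ along all other $n$.
\item[(b)] For $c=\frac{2r-3}{2r-1}$ it tends to $r-\frac3{2r-1}$ along $n\equiv0,\,r-1\pmod{2r-1}$, and to $r-\frac2{2r-1}$ along all other $n$.
\end{enumerate}
\end{cor}

For $r=3$ there are infinitely many such values.

\begin{theorem}\label{T:planes}
If $q$ is a prime power and $c=\frac{q+1}{q^2+q+1}$, then $ssat^{cn}(n,K_3)/n$ has no limit.
\end{theorem}

Inside the window of a general jump we prove convergence along residue classes, but no rate. The following question remains open.

\begin{prob}
Let $c$ be a jump and let $t$ be fixed. Is $ssat^{cn+t}(n,K_r)$ eventually linear in $n$ on each residue class of some modulus?
\end{prob}

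Section~2 contains the passage from graphs to hypergraphs and the proofs of Theorems~\ref{T:main}, \ref{T:exact} and~\ref{T:all}(a). Theorems~\ref{T:all}(b) and~\ref{T:planes} are proved in Section~3, and Theorem~\ref{T:explicit} and Corollary~\ref{C:div} in Section~4. From now on $k=r-2$ and $A=A_k$.

\section{Reduction to $k$-intersecting hypergraphs}

Consider a $k$-intersecting hypergraph with $n'$ members in which each point lies in at most $\Delta$ members. If a set $H$ occurs $m\ge1$ times, then summing $|H\cap H'|$ over all members $H'$ gives
\begin{equation}\label{eq:mult}
kn'+m(|H|-k)\le\Delta|H| .
\end{equation}

Our first lemma allows us to charge only a bounded amount for each large member. The step of passing to a vertex of a polytope is taken from \cite{AEHK,HLQX}.

\begin{lemma}\label{L:trunc}
Let $C,\eps>0$, $m=\lfloor C/\eps\rfloor+2$ and $\beta=km$. Suppose that $c\ge\eps$ and that $y$ is a $c$-weighting of a $k$-intersecting hypergraph $\cH$ of cost at most $C$. Then some $k$-intersecting hypergraph with at most $m$ members, each of size at most $\beta$, has a $c$-weighting of cost at most $\sum_Hy_H\min\{|H|,\beta\}$.
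\end{lemma}

\begin{proof}
The $c$-weightings of $\cH$ of cost at most $C$ form a nonempty polytope. Take a vertex $z$ minimizing $\sum_H z_H\min\{|H|,\beta\}$. Since $\sum_x\sum_{H\ni x}z_H\le C$, at most $C/c$ point constraints are tight at $z$. Apart from nonnegativity there are only two other constraints, so $z$ has at most $m$ positive coordinates.

Discard the members of weight zero. For every two remaining members, equal or not, mark $k$ common points. Shrink each member to the points marked for the pairs involving it. The result is $k$-intersecting, $z$ is still a $c$-weighting, and $H$ has shrunk to size at most $\min\{|H|,\beta\}$.
\end{proof}

We recover the known properties of $A$ in the form we need.

\begin{lemma}\label{L:A}
Let $0<\eps\le1$. On $[\eps,\infty)$ we have $A(c)\le3k/\eps$, and $A(c)$ is attained by a hypergraph from a finite list depending only on $k$ and $\eps$. Furthermore, finitely many rational points divide $[\eps,\infty)$ into intervals, closed on the left and open on the right, on each of which $A$ is affine with rational coefficients.
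\end{lemma}

\begin{proof}
Choose a prime $p$ with $1/\eps\le p\le2/\eps$, and replace each point of the projective plane of order $p$ by $k$ points. The uniform weighting of the lines is an $\eps$-weighting of cost $k(p+1)\le3k/\eps$. Lemma~\ref{L:trunc} with $C=3k/\eps$ now gives the finite list.

For each listed hypergraph, the least cost of a $c$-weighting is the value of a linear program with rational coefficients and parameter $c$. It is finite on a closed half-line with rational endpoint. There it is continuous and piecewise affine, with finitely many rational pieces. The function $A$ is the minimum of these finitely many functions.
\end{proof}

A family of sets is a \emph{sunflower} with \emph{core} $Z$ if all its pairwise intersections equal $Z$. The parts outside $Z$ are its \emph{petals}. By the theorem of Erd\H os and Rado \cite{ER}, for all $D$ and $p$ every sufficiently large family of sets of size at most $D$, repetitions allowed, contains a sunflower with $p$ members. The next lemma combines the use of sunflowers in \cite{AEHK,HLQX} with the classical idea of a bounded kernel of an intersecting family (see \cite{AF}).

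\begin{lemma}\label{L:kernel}
For every positive integer $D$ there is $s(D)$ with the following property. Every $K_r$-semi-saturated graph has a set $S$ of at most $s(D)$ vertices such that $N(u)\cap N(v)\cap S$ contains a $k$-clique whenever $u,v\notin S$ have degree at most $D$. Here $u=v$ is allowed.
\end{lemma}

\begin{proof}
Call a vertex \emph{low} if its degree is at most $D$. Call two sets of vertices \emph{compatible} if their intersection contains a $k$-clique. A low vertex $v$ is \emph{good} if $N(v)$ contains the core of a sunflower formed by the neighbourhoods of $2D+2$ distinct low vertices. By the sunflower theorem, the number of low vertices that are not good is bounded in terms of $D$.

Let $v$ be good, with core $Z\subseteq N(v)$, and let $u$ be low. Of the $2D+2$ vertices that form the sunflower, at most $D+1$ lie in $N[u]$, and at most $D$ have a petal meeting $N(u)$. Any remaining vertex $w$ is distinct from and nonadjacent to $u$, and $N(u)\cap N(w)\subseteq Z$. Hence $N(u)$ and $N(v)$ are compatible.

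We may therefore choose sets $H_v\subseteq N(v)$, for all good $v$, such that any two of them (equal or not) are compatible. Do so with $\sum_v|H_v|$ minimum. Suppose that $D+1$ distinct sets among them form a sunflower with core $Z$. Each $H_u$ misses some petal, and so is compatible with $Z$. In particular $Z$ is compatible with itself. Some member of the sunflower properly contains $Z$, and replacing it by $Z$ contradicts minimality.

So the number of distinct sets $H_v$ is bounded in terms of $D$. Let $S$ consist of their union and the low vertices that are not good.
\end{proof}

The reductions in \cite{AEHK,HLQX} discard all vertices of large degree, and thereby lose $o(n)$ vertices. The following lemma discards only $O(1)$ vertices. It represents the vertices of large degree by members of the hypergraph, and pays for these members with edges that the other members do not use.

\begin{lemma}\label{L:red}
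Let $C\ge1$ and $0<\eps\le1$. There are integers $\beta\ge k+3$ and $L_0$ such that the following holds for large $n$. If $G$ is $K_r$-semi-saturated of order $n$ and $e(G)\le Cn$, then there are disjoint sets $S,U\subseteq V(G)$ with $|U|\ge n-L_0$, a set $W$ of new points, and a $k$-intersecting hypergraph $(E_v)_{v\in U}$ on $S\cup W$ such that:
\begin{enumerate}
\item[(a)] $E_v\cap S=N(v)\cap S$ for all $v\in U$, and each point of $W$ lies in at most $\eps n$ members;
\item[(b)] $\sum_{v\in U}\min\{|E_v|,\beta\}\le e(G)-\tau(G)+L_0$;
\item[(c)] $\sum_{v\in U}\min\{|E_v|,\beta\}\ge|U|\,A(\Delta/|U|)$ whenever $\Delta\ge\max\{\Delta(G),\eps n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
p=\lceil3/\eps\rceil,\quad C'=4C+2kp,\quad \beta=k(\lfloor C'/\eps\rfloor+2),\quad D=\max\{3(\beta+1),\lceil6C/\eps\rceil\}.
\]
A vertex is \emph{low} if its degree is at most $D$, and \emph{high} otherwise. There are at most $2Cn/D\le\eps n/3$ high vertices. A high vertex is \emph{rich} if it has at least $2(\beta+1)$ high neighbours, and \emph{poor} otherwise.

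Take $S$ from Lemma~\ref{L:kernel}. Divide the high vertices $z\notin S$ into classes according to $N(z)\cap S$. Obtain $U$ from $V(G)\setminus S$ by deleting every class with at most $D+D^2$ vertices. Then
\[
n-|U|\le L_0:=s(D)+2^{s(D)}(D+D^2).
\]

Let $W$ be the union of disjoint $k$-sets $W_1,\dots,W_p$ of new points. Split the low vertices of $U$ as evenly as possible into $p$ groups. For $v$ in the $i$th group, let $\rho(v)$ be the number of rich neighbours of $v$ outside $S$. Let $E_v$ consist of $N(v)\cap S$ and $\min\{k,\rho(v)\}$ points of $W_i$. For a high vertex $z\in U$ let $E_z=(N(z)\cap S)\cup W$. A point of $W$ lies in at most $\lceil n/p\rceil+\eps n/3\le\eps n$ members, so (a) holds.

\begin{claim}
The hypergraph $(E_v)_{v\in U}$ is $k$-intersecting.
\end{claim}

\begin{proof}[Proof of the claim]
For two low vertices this follows from Lemma~\ref{L:kernel}, and for two high vertices from $|W|\ge k$. Let $v\in U$ be low and $z\in U$ high. A vertex that is not rich has at most $D$ high neighbours. Hence at most $D+D^2$ high vertices are adjacent to $v$ or to a non-rich neighbour of $v$. So the class of $z$ contains a vertex $z'\notin N(v)$ whose common neighbours with $v$ are all rich. There are at least $k$ such common neighbours, and $N(z')\cap S=N(z)\cap S$. Thus $|N(v)\cap N(z)\cap S|+\rho(v)\ge k$, which gives $|E_v\cap E_z|\ge k$.
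\end{proof}

Let $h$ be the number of high vertices in $U$. The following four sets of edges are pairwise disjoint.
\begin{itemize}
\item The edges from a low vertex of $U$ to a vertex that is rich or lies in $S$. Their number is at least the sum of $|E_v|$ over the low $v\in U$.
\item The edges with two high ends. Their number is at least $\beta+1$ times the number of rich vertices.
\item The edges from a poor vertex of $U$ to a low vertex. Each poor vertex of $U$ is in at least $D-2(\beta+1)\ge\beta+1$ of them.
\item The edges between two low vertices of $U$. Let their number be $e_0$.
\end{itemize}
Adding these up gives $e(G)\ge\sum_{v\in U}\min\{|E_v|,\beta\}+h+e_0$. Since $\tau(G)\le L_0+h+e_0$, we obtain (b).

Finally, $\sum_{v\in U}|E_v|\le2Cn+kpn\le C'|U|$ for large $n$. By (a), the uniform weighting is a $(\Delta/|U|)$-weighting. So (c) follows from Lemma~\ref{L:trunc} applied with $C'$.
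\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}]
Let $C=3k/\eps+1$. If $e(G)>Cn$, then \eqref{eq:stab} follows from Lemma~\ref{L:A} and $\tau(G)\le n$. Otherwise apply Lemma~\ref{L:red}. For $n\ge2L_0$ we have $\Delta/|U|\le(\Delta+2L_0)/n$, and so
\[
e(G)-\tau(G)+L_0\ge(n-L_0)A\Bigl(\frac{\Delta+2L_0}{n}\Bigr)\ge nA\Bigl(\frac{\Delta+2L_0}{n}\Bigr)-\frac{3kL_0}{\eps}.
\]
As $A$ is nonincreasing, this proves \eqref{eq:stab}, and hence the lower bound, for every large enough $L$.

For the upper bound we use the blow-up of \cite[Lemma 2.6]{HLQX}. Let $m$ bound the numbers of points and of members of the hypergraphs listed in Lemma~\ref{L:A} for $\eps/2$, and let $L\ge2m^2$. For large $n$ we have $c:=(\Delta-L)/n\ge\eps/2$. Take a listed hypergraph with a $c$-weighting $y$ of cost $A(c)$, and make its point set $B$ a clique. Add $n-|B|$ independent vertices, each joined to exactly the points of some member $H$, using each $H$ at most $\lceil y_Hn\rceil$ times.

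Any two nonadjacent vertices have $k$ common neighbours in $B$, so the graph is $K_r$-semi-saturated. Its maximum degree is at most $cn+2m\le\Delta$, and it has at most $nA(c)+2m^2$ edges.
\end{proof}

Call a subset of $\mathbb Z^d$ \emph{definable} if it is given by a first-order formula over $(\mathbb Z,+,<,0,1)$. Presburger's theorem (see \cite[Section 3.1]{Marker}) states that every definable set is a finite Boolean combination of linear inequalities and linear congruences with integer coefficients.

\begin{proof}[\bf Proof of Theorems~\ref{T:exact} and~\ref{T:all}(a)]
Fix a rational $\eps$, and let $L_1$ be an integer for which Theorem~\ref{T:main} holds. Call an integer pair $(n,\Delta)$ \emph{regular} if $n$ exceeds a suitable constant, $\eps n\le\Delta\le n$, and $|\Delta-cn|>L_1$ for every jump $c$. By Lemma~\ref{L:A}, the set of regular pairs is definable. For a regular pair, $A$ is continuous with uniformly bounded slopes on $[(\Delta-L_1)/n,(\Delta+L_1)/n]$. Hence Theorem~\ref{T:main} shows that
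\[
\pi(n,\Delta):=ssat^\Delta(n,K_r)-nA(\Delta/n)
\]
is bounded on regular pairs. By \eqref{eq:stab}, the corresponding extremal graphs have a vertex cover of some fixed size $T$.

A graph with a vertex cover $B$ of size $T$ is described by $G[B]$ and the numbers $x_H$, for $H\subseteq B$, of vertices outside $B$ with neighbourhood $H$. An $r$-set spanning exactly one nonedge has at most two vertices outside $B$. So whether $G$ is $K_r$-semi-saturated depends only on $G[B]$ and the numbers $\min\{x_H,2\}$. Once these finitely many data are fixed, the order, the size and the degrees of $G$ are affine functions of the $x_H$. Therefore the relation $e=ssat^\Delta(n,K_r)$, restricted to regular pairs, is definable.

By Lemma~\ref{L:A}, the values of $\pi$ are rationals with bounded denominators. Thus $\pi$ takes finitely many values on regular pairs, each on a definable set. Describe these sets by inequalities and congruences, and let $M$ be a common multiple of the moduli. Let the $\gamma_j$ consist of $\eps$, $1$, the jumps in $[\eps,1]$, and all $\gamma\in[\eps,1]$ such that one of the inequalities has a boundary line $\Delta=\gamma n+\delta$.

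For large $L\ge T$ and large $n$, the pairs with $\gamma_{j-1}n+L\le\Delta\le\gamma_jn-L$ are regular, and each inequality has a constant truth value on them. On these pairs $\pi$ depends only on $n$ and $\Delta$ modulo $M$. This proves Theorem~\ref{T:exact}.

Now suppose that $c$ is not a jump. Then $c<1$, since $A(1)=k$, while a $c'$-weighting with $c'<1$ excludes members of size $k$ and so has cost at least $k+1$. Choose a rational $\eps<c$. The pair $(n,\lfloor cn+t\rfloor)$ is regular for large $n$, and $nA(\lfloor cn+t\rfloor/n)=A(c)n+O(1)$. This gives the first assertion of Theorem~\ref{T:all}(a). If $c$ is rational, the map $n\mapsto\lfloor cn+t\rfloor$ is definable. The error term then takes finitely many values, each on a definable set of integers $n$, so it is eventually periodic.
\end{proof}

\section{The discontinuities of $A_{r-2}(c)$}

In this section we use Lemma~\ref{L:kernel} in the following form.

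\begin{cor}\label{C:kernel}
In any sequence of $K_r$-semi-saturated graphs of order $n\to\infty$ with $O(n)$ edges, there are disjoint vertex sets $S,U$ with $|U|=n-o(n)$ such that the vertices of $U$ have degree at most $\sqrt n$ and $N(u)\cap N(v)\cap S$ contains a $k$-clique for all $u,v\in U$.
\end{cor}

\begin{proof}
Let $D\le\sqrt n$ tend to infinity so slowly that $s(D)=o(n)$. Take $S$ from Lemma~\ref{L:kernel}, and let $U$ be the set of vertices outside $S$ of degree at most $D$.
\end{proof}

\subsection{Convergence along residue classes}

At a jump we cannot afford to raise the maximum degree even by one. We therefore enlarge a given extremal graph by copying almost all of it, while keeping exact control of its largest degrees.

\begin{proof}[\bf Proof of Theorem~\ref{T:all}(b)]
Let $g(n)$ denote either $ssat^{cn+t}(n,K_r)$ or $sat^{cn+t}(n,K_r)$. There is $C=C(r,c)$ with $g(n)\le Cn$ for large $n$. For $ssat$ this follows from Theorem~\ref{T:main}. For $sat$ it follows from the result of \cite{AEHK} that $sat^{c'n}(n,K_r)=O(n)$ for each fixed $c'>0$.

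For an integer $s\le8C/c$ and a set $\cT$ of subsets of $\{1,\dots,s\}$, let $P(\cT)$ be the polytope of $c$-weightings of $\cT$. These are finitely many rational polytopes. Let $M$ be a common denominator of the coordinates of all their vertices.

Fix a residue class modulo $M$, and let $\lambda$ be the lower limit of $g(n)/n$ on it. Take extremal graphs $G_i$ whose orders $n_i\to\infty$ lie in this class, with $e(G_i)/n_i\to\lambda$. Call a vertex of $G_i$ \emph{heavy} if its degree exceeds $cn_i/4$. After passing to a subsequence, each $G_i$ has the same number $s\le8C/c$ of heavy vertices, and we label them $1,\dots,s$.

Take $S_i,U_i$ from Corollary~\ref{C:kernel}. For large $i$ no vertex of $U_i$ is heavy. Let $U_{i,T}$ be the set of vertices of $U_i$ whose set of heavy neighbours is $T$. After passing to a further subsequence, $|U_{i,T}|/n_i\to y_T$ for every $T$. Let $\cT=\{T:y_T>0\}$, and remove from $U_i$ the sets $U_{i,T}$ with $T\notin\cT$. We still have $|U_i|=n_i-o(n_i)$, and the degree bound gives $y\in P(\cT)$. Also
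\[
\eta_i:=1-\min_{T\in\cT}\frac{y_T|U_i|}{|U_{i,T}|}\longrightarrow0 .
\]
For $T\in\cT$ choose $v_{i,T}\in U_{i,T}$ of least degree. This degree is at most $2Cn_i/|U_{i,T}|$, and hence at most a constant $C_1$ independent of $i$.

Write $y=\sum_a\theta_aw_a$ as a convex combination of the vertices $w_a$ of $P(\cT)$. For each $\ell\ge1$ choose nonnegative integers $\ell_a$ with sum $\ell$ and $|\ell_a-\theta_a\ell|\le1$. Then $x=\sum_a\ell_aMw_a$ is a nonnegative integer vector, and
\begin{equation}\label{eq:x}
\sum_Tx_T=M\ell,\qquad \sum_{T\ni h}x_T\le cM\ell\quad(1\le h\le s),\qquad \frac{x_T}{M\ell}\to y_T\quad(\ell\to\infty).
\end{equation}

Fix a large $i$ and put $j=\min_{T\in\cT}\lfloor x_T/|U_{i,T}|\rfloor$. We build a graph $G'$ of order $n_i+M\ell$ from $G_i$ in two steps. First add $j$ disjoint copies of $G_i[U_i]$, and join each copy of a vertex $v$ to $N_{G_i}(v)\setminus U_i$. Then, for each $T\in\cT$, add $x_T-j|U_{i,T}|$ \emph{extra} copies of $v_{i,T}$, each joined to exactly $N_{G_i}(v_{i,T})$. As $\ell\to\infty$, the number of extra copies is $(\eta_i+o(1))M\ell$.

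A pair of vertices of $G'$ that meets $V(G_i)\setminus U_i$ lies in an induced copy of $G_i$. Any other pair consists of originals or copies of vertices of $U_i$, and so has a $k$-clique of common neighbours in $S_i$. Thus $G'$ is $K_r$-semi-saturated. Sending each copy to its original is a homomorphism $G'\to G_i$, so $G'$ is $K_r$-free if $G_i$ is.

By \eqref{eq:x}, each heavy vertex has degree at most $c(n_i+M\ell)+t$ in $G'$. Since $j\le M\ell/|U_i|\le2M\ell/n_i$, every other vertex has degree at most
\[
(j+1)cn_i/4+(\eta_i+o(1))M\ell\le(c/2+\eta_i+o(1))M\ell .
\]
So $\Delta(G')\le c(n_i+M\ell)+t$ when $\eta_i<c/4$ and $\ell$ is large. Finally,
\[
e(G')\le(j+1)e(G_i)+C_1(\eta_i+o(1))M\ell .
\]
The numbers $n_i+M\ell$ include all large members of the residue class. Hence the upper limit of $g(n)/n$ on this class is at most $e(G_i)/|U_i|+C_1\eta_i$. This tends to $\lambda$ as $i\to\infty$.
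\end{proof}

\subsection{Divergence for $r=3$}

We use a theorem of F\"uredi \cite{Fur81}: an intersecting family of distinct $(q+1)$-sets, $q\ge2$, has fractional matching number at most $q$ unless it is a projective plane of order $q$. Here the fractional matching number is the largest total of nonnegative weights on the members such that the weights through each point sum to at most $1$.

\begin{proof}[\bf Proof of Theorem~\ref{T:planes}]
Let $p=q^2+q+1$. First suppose that $p\mid n$. Take the polarity graph of $PG(2,q)$ from \cite{ERS}, in which each point is joined to the other points of its polar line. For each line add $n/p-1$ vertices joined to its points. Since any two lines meet, this graph has diameter two. It has maximum degree at most $cn$ and $(q+1)n+O(1)$ edges.

As $\gcd(q+1,p)=1$, there are infinitely many $n$ with $(q+1)n\equiv-1\pmod p$. If the limit existed, then for these $n$ there would be $K_3$-semi-saturated graphs $G$ with $e(G)\le(q+1)n+o(n)$ and $\Delta(G)\le\Delta:=\lfloor cn\rfloor$. Note that
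\begin{equation}\label{eq:floor}
p\Delta=(q+1)n-(p-1).
\end{equation}

Apply Corollary~\ref{C:kernel} and consider the sets $N(v)\cap S$ for $v\in U$. Since $cq<1$, they all have size at least $q+1$ by \eqref{eq:mult}. The bound on $e(G)$ shows that $n-o(n)$ of them have size exactly $q+1$. Giving each of these weight $1/\Delta$ yields a fractional matching of value greater than $q$. So the distinct sets among them are the lines of a projective plane of order $q$ on a set $B$.

By \eqref{eq:mult} each line occurs at most $n/p+o(n)$ times, and hence also at least $n/p-o(n)$ times. These occurrences account for all but $o(n)$ edges of $G$. Thus each line is the entire neighbourhood of at least two vertices. Consequently every vertex has a neighbour on every line that does not contain it.

Since $q$ points meet fewer than $p$ lines, a vertex outside $B$ has at least $q+1$ neighbours in $B$. A point $w\in B$ is missed by $q^2$ lines, and every other point lies on $q$ of them. So $w$ has at least $q$ neighbours in $B$. Call $w$ \emph{short} if it has exactly $q$. In that case no line missing $w$ contains two of these neighbours, so $\ell_w:=N[w]\cap B$ is a line. From
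\begin{equation}\label{eq:sumB}
\sum_{w\in V(G)}|N(w)\cap B|\le p\Delta
\end{equation}
and \eqref{eq:floor}, at least $p-1>q+1$ points are short. In particular the lines $\ell_w$ are not all equal.

If $w\ne w'$ are short and $w'\in\ell_w$, then $\ell_w$ and $\ell_{w'}$ both contain $w$ and $w'$, so they coincide. Hence two distinct lines of the form $\ell_w$ meet in a point that is not short. There is therefore exactly one such point, and it is adjacent to all $p-1$ short points. The left side of \eqref{eq:sumB} is then at least $(q+1)(n-1)$, which exceeds $p\Delta$ by \eqref{eq:floor}. This is a contradiction.
\end{proof}

\section{Exact values for large maximum degree}

Here we prove Theorem~\ref{T:explicit}. Thus $k\ge2$ and
\begin{equation}\label{eq:range}
\frac{k}{k+1}n+L\le\Delta<\frac{k+1}{k+2}n .
\end{equation}
All implicit constants depend only on $k$, and $L$ is chosen large compared with them. We have
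\begin{align*}
f_1&=(k+1)n+k(n-\Delta)+O(1),\\
f_2&=(k+2)n-2\bigl((k+1)\Delta-kn\bigr)+O(1),\\
f_2-f_1&=(k+1)n-(k+2)\Delta-2 .
\end{align*}
In particular $f\le f_2+1\le(k+2)n$.

\subsection{Upper bounds}

\begin{prop}\label{P:upper}
If $n$ is large and \eqref{eq:range} holds, then $ssat^\Delta(n,K_r)\le f$.
\end{prop}

The two constructions that prove this are given in Appendix~\ref{app}.

\subsection{Lower bounds}

Consider a $k$-intersecting hypergraph with $n'>\Delta$ members in which each point lies in at most $\Delta$ members. By \eqref{eq:mult}, each member has at least $k+1$ points. Call a member \emph{small} if it has exactly $k+1$, and put $\sigma=\sum_H\min\{|H|,k+3\}$.

\begin{lemma}\label{L:class}
One of the following holds.
\begin{enumerate}
\item[(i)] There are exactly $j\le2$ distinct small sets, and $\sigma\ge(k+2)n'-j((k+1)\Delta-kn')$.
\item[(ii)] There is a $(k+2)$-set $B$ of which each member misses at most one point. In this case $(k+1)n'\le(k+2)\Delta$.
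\item[(iii)] There are disjoint sets $Z,X$ with $|Z|=k$ and $|X|=3$ such that $Z+x$ is a member for all $x\in X$. Each member either contains $Z$ and meets $X$, or misses exactly one point of $Z$ and contains $X$. In this case $(2k+1)n'\le(2k+3)\Delta$ and $\sigma\ge(k+1)n'+k(n'-\Delta)$.
\item[(iv)] $\sigma\ge(k+1)n'+2k(n'-\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, a small set occurs at most $(k+1)\Delta-kn'$ times. So (i) holds unless there are at least three distinct small sets. Write two of them as $Z+x$ and $Z+y$, with $|Z|=k$.

If some small set does not contain $Z$, it lies in $B=Z+x+y$. Then any two points of $B$ lie together in one of three small subsets of $B$, so no member misses both. This gives (ii).

Otherwise the small sets are $Z+x$ for $x\in X$, where $|X|\ge3$. A member not containing $Z$ misses exactly one point of $Z$ and contains $X$. There are at least $k(n'-\Delta)$ such members. If $|X|\ge4$, or if some member contains $Z$ and avoids $X$, then they all have size at least $k+3$, and (iv) holds. In the remaining case (iii) holds. Its first inequality follows by summing $2|H\cap Z|+|H\cap X|\ge2k+1$ over all members.
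\end{proof}

For disjoint sets $Z,X$ with $|Z|=k$ and $|X|=3$, write
\[
B=Z\cup X,\qquad \cT(Z,X)=\{Z+x:x\in X\}\cup\{B-z:z\in Z\}.
\]

\begin{lemma}\label{L:three}
Let $G$ have order $n$ and $\Delta(G)\le\Delta$, and let $Z,X\subseteq V(G)$ be as above. Suppose that each $T\in\cT(Z,X)$ equals $N(v)\cap B$ for some $v\notin B$. Suppose also that $N(w)\cap T$ contains a $k$-clique for all $w\notin B$ and $T\in\cT(Z,X)$. Then $e(G)\ge f_1$ and $(2k+3)\Delta\ge(2k+1)n-1$.
\end{lemma}

\begin{proof}
Any two sets of $\cT(Z,X)$ share a $k$-clique. So $Z$ and all the sets $Z-z+x$ are cliques. Since $k\ge2$, it follows that $Z$ is completely joined to $X$. For distinct $z,z'\in Z$ the set $B-z-z'$ contains a $k$-clique, so $X$ spans an edge. Each $w\notin B$ is either adjacent to all of $Z$ and to a vertex of $X$, or adjacent to exactly $k-1$ vertices of $Z$ and to all of $X$. Hence
\begin{align*}
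e(G)+\sum_{z\in Z}d(z)&\ge(2k+1)(n-k-3)+3\tbinom k2+6k+1=f_1+k\Delta,\\
2\sum_{z\in Z}d(z)+\sum_{x\in X}d(x)&\ge(2k+1)(n-k-3)+4\tbinom k2+9k+2=(2k+1)n-1 .
\end{align*}
Both assertions follow from $\Delta(G)\le\Delta$.
\end{proof}

\begin{lemma}\label{L:approx}
Assume \eqref{eq:range} and let $G$ be extremal. Then $e(G)\ge f-O(1)$. If $\Delta$ differs by at least $L$ from $\frac{2k+1}{2k+3}n$ and from $\frac{k+1}{k+2}n$, then also $\tau(G)=O(1)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:upper}, $e(G)\le f$. Apply Lemma~\ref{L:red} with $C=k+2$ and $\eps=1/5$, and then apply Lemma~\ref{L:class} to $(E_v)_{v\in U}$. Here $n'=n-O(1)$ and
\begin{equation}\label{eq:sigma}
\sigma+\tau(G)\le e(G)+O(1).
\end{equation}
Outcome (iv) is impossible, since it gives $\sigma\ge f_2+2\Delta-n-O(1)$ and $\Delta\ge2n/3$. In outcome (i) we have $\sigma\ge f_2-O(1)\ge f-O(1)$. In outcome (iii) with $f=f_1$ we also have $\sigma\ge f-O(1)$. In these cases both assertions follow from \eqref{eq:sigma}.

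Two cases remain. In each, $\Delta$ is within $O(1)$ of $\frac{k+1}{k+2}n$ or of $\frac{2k+1}{2k+3}n$, so only the first assertion is needed. In each, every point of $B$ lies in at least $(k-1)(n'-\Delta)>n/5$ members. Thus $B\subseteq S$, and $E_v\cap B=N(v)\cap B$ for all $v\in U$.

\medskip\noindent\textbf{Case 1.} Outcome (ii) holds.

Here $f=f_1$. Write $B=\{b_1,\dots,b_{k+2}\}$ and $P_i=\{v\in U:N(v)\cap B=B-b_i\}$. Then $|P_i|\ge n'-\Delta$. We show that, after relabelling, $P_3\cup\dots\cup P_{k+2}$ lies in one component of $G-B$.

Suppose first that $B$ is not a clique, say $b_1b_2\notin E(G)$. For $3\le i<j$, the $k$-set $B-b_i-b_j$ is not a clique. So any $u\in P_i$ and $v\in P_j$ are adjacent or have a common neighbour outside $B$. As $k\ge2$, the assertion follows.

Suppose next that $B$ is a clique. Since $\sum_id(b_i)\le(k+2)\Delta<(k+1)n$, some vertex $w$ has at most $k$ neighbours in $B$. Then $w\notin B$, and we may assume that $w$ is adjacent to neither $b_1$ nor $b_2$. Each $v\in P_i$ with $i\ge3$ has fewer than $k$ common neighbours with $w$ in $B$, and so lies in the component of $w$.

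Counting the edges between $U$ and $B$ and those of this component gives
\[
e(G)\ge(k+1)n'+k(n'-\Delta)-1=f_1-O(1).
\]

\noindent\textbf{Case 2.} Outcome (iii) holds and $(2k+3)\Delta<(2k+1)n-1$.

Put $\theta=1/(2k+3)$. Then $\Delta=(1-2\theta)n+O(1)$ and $f=f_2=(k+2-2\theta)n+O(1)$. For $T\in\cT(Z,X)$ let $P_T=\{v\in U:N(v)\cap B=T\}$. We have $2|E_v\cap Z|+|E_v\cap X|\ge2k+1$, with equality exactly when $v$ lies in some $P_T$. The sum of the left side over $U$ is at most $(2k+3)\Delta=(2k+1)n'+O(1)$. So all but $O(1)$ vertices of $U$ lie in the sets $P_T$, and each point of $B$ lies in $\Delta-O(1)$ members. It follows that
\[
|P_{B-z}|=2\theta n+O(1),\qquad |P_{Z+x}|=\theta n+O(1).
\]
Hence at least $(k+2-3\theta)n-O(1)$ edges meet $B$.

If some $P_T$ lies in one component of $G-B$, there are $\theta n-O(1)$ further edges, and we are done. Otherwise, for every $w\notin B$ and every $T$, some vertex of $P_T$ lies outside the component of $w$. Then $N(w)\cap T$ contains a $k$-clique. Lemma~\ref{L:three} gives $(2k+3)\Delta\ge(2k+1)n-1$, a contradiction.
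\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:explicit}]
By Proposition~\ref{P:upper} and Lemma~\ref{L:approx}, it remains to prove $e(G)\ge f$ for an extremal graph $G$ when $\Delta$ differs by at least $L$ from both exceptional values. We know that $e(G)\le f$ and $\tau(G)=O(1)$.

Let $\cH$ be the hypergraph of the neighbourhoods of the $n'=n-O(1)$ vertices outside a minimum vertex cover. Then $\sum_{H\in\cH}|H|\le e(G)$, any two members share a $k$-clique, and
\begin{equation}\label{eq:star}
N(w)\cap H\text{ contains a $k$-clique whenever }H\in\cH\text{ and }w\notin H .
\end{equation}
Apply Lemma~\ref{L:class} to $\cH$. Outcome (iv) is impossible as before, and (ii) is impossible because $\Delta\le\frac{k+1}{k+2}n-L$.

\medskip\noindent\textbf{Case 1.} $\Delta\ge\frac{2k+1}{2k+3}n+L$.

Outcome (i) would give $e(G)\ge f_2-O(1)>f_1$, so (iii) holds. If some $B-z$ were not a member, the at least $n'-\Delta$ members missing $z$ would all have size at least $k+3$. This would give $e(G)\ge f_1+n-\Delta-O(1)>f_1$. So all sets of $\cT(Z,X)$ are members. By \eqref{eq:star} and Lemma~\ref{L:three}, $e(G)\ge f_1$.

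\medskip\noindent\textbf{Case 2.} $\Delta\le\frac{2k+1}{2k+3}n-L$.

Now (iii) is impossible, so (i) holds. If $j\le1$, then $e(G)\ge f_2+(k+1)\Delta-kn-O(1)>f_2$. So there are exactly two small sets, $Z+x$ and $Z+y$. A member not containing $Z$ misses one point of $Z$ and contains $x$, $y$ and a further point.

Define $\mu=2$ on $Z$, $\mu=1$ on $\{x,y\}$ and $\mu=0$ elsewhere. Put $\varphi(H)=\sum_{v\in H}(1+\mu(v))$. Every member has $\varphi(H)\ge3k+2$. Call it \emph{tight} if equality holds. A tight member has one of the forms
\[
Z+x,\qquad Z+y,\qquad Z+a+b,\qquad Z-z+x+y+a,
\]
where $z\in Z$ and $a,b\notin Z+x+y$ are distinct. Since $\sum_H\varphi(H)\le e(G)+(2k+2)\Delta\le(3k+2)n$, all but $O(1)$ members are tight.

\begin{claim}
There are distinct $a,b\notin Z+x+y$ and distinct $z,z'\in Z$ such that $Z+a+b$, $Y=Z-z+x+y+a$ and $Y'=Z-z'+x+y+b$ are members.
\end{claim}

\begin{proof}[Proof of the claim]
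At least $(k+1)n'-(k+2)\Delta\ge n/(2k+3)-O(1)$ members meet $Z+x+y$ in only $k$ points. One of them is tight, say $Z+a+b$. Each $z\in Z$ is missed by at least $n'-\Delta$ members, and hence by a tight one. Let $Q$ be the set of all points $a'$ that occur in tight members of the form $Z-z+x+y+a'$. Intersecting with $Z+a+b$ shows that $Q\subseteq\{a,b\}$.

Suppose that $Q$ has only one element, say $a$. Then every tight member that avoids $x$ and $y$ contains $a$. So every tight member satisfies $2|H\cap Z|+|H\cap\{x,y,a\}|=2k+1$. Summing gives $(2k+1)n-O(1)\le(2k+3)\Delta$, a contradiction. Thus $Q=\{a,b\}$. Since every $z\in Z$ is missed by a tight member and $k\ge2$, we can choose $z\ne z'$ as required.
\end{proof}

Let $B=Z\cup\{x,y,a,b\}$, and give each edge $uv$ the weight $1+\mu(u)+\mu(v)$. The total weight is at most $e(G)+(2k+2)\Delta$.

Let $w\notin B$ and apply \eqref{eq:star}. If $Z\subseteq N(w)$, then $Y$ and $Y'$ show that $w$ is adjacent to $x$, to $y$, or to both $a$ and $b$. Otherwise $Z+x$, $Z+y$ and $Z+a+b$ show that $w$ is adjacent to $k-1$ vertices of $Z$, to $x$ and $y$, and to $a$ or $b$. In either case the edges from $w$ to $B$ weigh at least $3k+2$.

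Next we count the weight inside $B$. Intersecting $Z+x$, $Z+y$, $Y$ and $Y'$ in pairs shows that $Z+x+y$ is a clique. Its edges weigh $5\binom k2+8k+3$. By \eqref{eq:star}, the vertex $a$ is adjacent to all of $Z$, or else to $k-1$ vertices of $Z$ and to $x$ and $y$. So its edges to $Z+x+y$ weigh at least $3k$, with equality only if $N(a)\cap(Z+x+y)=Z$. The same holds for $b$. If equality holds for $a$, then \eqref{eq:star} applied to $a$ and $Y'$ gives $ab\in E(G)$. Thus the edges inside $B$ that meet $\{a,b\}$ weigh at least $6k+1$. Altogether,
\[
e(G)+(2k+2)\Delta\ge(3k+2)(n-k-4)+5\tbinom k2+14k+4=(3k+2)n-\tbinom{k+3}{2}-1 .
\]
This is the inequality $e(G)\ge f_2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{C:div}]
Put $\Delta=\lfloor cn\rfloor$. Let $c=\frac{r-1}{r}$. If $r\mid n$ and $n$ is large, then $ssat^{\Delta}(n,K_r)=(r-1)n-\binom r2$ by \cite{HLQX}. If $r\nmid n$, then $\Delta<cn$, and Theorem~\ref{T:explicit} gives the value $f_1+O(1)=(r-\frac2r)n+O(1)$.

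Let $c=\frac{2r-3}{2r-1}$. Then $f=f_1$ exactly when $(2r-3)n$ is congruent to $0$ or $1$ modulo $2r-1$, that is, when $n\equiv0$ or $n\equiv r-1$. Here $f_1=(r-\frac3{2r-1})n+O(1)$ and $f_2=(r-\frac2{2r-1})n+O(1)$.
\end{proof}

\appendix
\section{Constructions for Proposition~\ref{P:upper}}\label{app}

The neighbourhood patterns below come from Constructions (II) and (III) of \cite{HLQX}. We use fewer edges inside the set $B$ and choose the class sizes exactly. In both graphs $V(G)\setminus B$ is independent, and $Z\subseteq B$ is a $k$-clique joined to the rest of $B$. Put $u=n-1-\Delta$. For each $z\in Z$ there will be a class $Y_z$ of exactly $u$ non-neighbours of $z$, so that $d(z)=\Delta$. Two nonadjacent vertices outside all the classes $Y_z$ have $Z$ in their common neighbourhood. So we need only check the nonedges $vw$ with $v\in Y_z$.

\medskip\noindent\textbf{Construction 1.} Suppose that $(2k+3)\Delta\ge(2k+1)n-1$.

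Let $B=Z\cup\{x_1,x_2,x_3\}$, with $x_1x_2$ the only edge among the $x_i$. The vertices of $Y_z$ have neighbourhood $B-z$. There remain $n-k-3-ku\ge3n/(2k+3)-O(1)$ vertices. Give each of them a neighbourhood $Z+x_i$, in such a way that the degrees of $x_1,x_2,x_3$ differ by at most one. These degrees sum to $(2k+1)n-2k\Delta-1\le3\Delta$. Hence $\Delta(G)\le\Delta$.

Let $vw$ be a nonedge with $v\in Y_z$. If $w\in Y_{z'}$ with $z'\ne z$, the common neighbourhood contains the clique $Z-z-z'+x_1+x_2$. Otherwise it contains $Z-z+x_i$ for some $i$. So $G$ is $K_r$-semi-saturated, and
\[
e(G)=\tbinom k2+3k+1+(k+1)(n-k-3)+ku=f_1 .
\]

\noindent\textbf{Construction 2.} Suppose that $(2k+3)\Delta<(2k+1)n-1$.

Let $B=Z\cup\{x,y,a,b\}$, with $xy$ and $ab$ the only edges among $x,y,a,b$. Each vertex of $Y_z$ is joined to $Z-z+x+y$ and to one of $a,b$. These $ku$ vertices are shared as evenly as possible between $a$ and $b$. Take $(k+1)\Delta-kn-1$ vertices with neighbourhood $Z+x$, the same number with neighbourhood $Z+y$, and $(k+1)n-(k+2)\Delta-2$ with neighbourhood $Z+a+b$. These numbers are nonnegative, the order is $n$, and $d(x)=d(y)=\Delta$.

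Since $k\ge2$, we have $\frac{k}{k+1}\ge\frac{3k+2}{3k+6}$. By \eqref{eq:range},
\[
\max\{d(a),d(b)\}\le\Delta-\tfrac12\bigl((3k+6)\Delta-(3k+2)n\bigr)+O(1)\le\Delta .
\]

Let $vw$ be a nonedge with $v\in Y_z$, where by symmetry $v$ is adjacent to $a$. If $w\in Y_{z'}$ with $z'\ne z$, the common neighbourhood contains the clique $Z-z-z'+x+y$. Otherwise it contains one of the cliques $Z-z+x$, $Z-z+y$ and $Z-z+a$. So $G$ is $K_r$-semi-saturated, and
\[
e(G)=\tbinom k2+4k+2+(k+2)(n-k-4)-2\bigl((k+1)\Delta-kn-1\bigr)=f_2 .
\]

\end{document}
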